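\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\mc}{\mathcal}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Betti Numbers of Real Surfaces]{On the Betti Numbers of Simply
Connected Real Algebraic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, up to an absolute additive constant, the largest first Betti
number of the real part of a simply connected real algebraic surface with given
Hodge numbers, in the range $c_1^2\le c_2-36$. It equals $h^{1,1}+p_g+O(1)$.
\end{abstract}

\maketitle

A real surface is a smooth projective surface $X$ defined over $\R$. It is
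called simply connected if $X(\C)$ is. We write $b_i(X)$ for the Betti numbers
of $X(\R)$ with coefficients in $\Z/2$. As a generalization of Ragsdale's
conjecture on plane curves, Viro \cite{viro} conjectured that every simply
connected real surface satisfies $b_1\le h^{1,1}$. Itenberg \cite{itenberg}
disproved both conjectures. This leaves the problem of finding the true maximum
of $b_1$ for given Hodge numbers.

The general upper bounds come from the inequalities of Smith and Comessatti,
for which we refer to \cite{dk}. For a simply connected real surface they read
\[ 2b_0+b_1\le 2+2p_g+h^{1,1}, \qquad 2-h^{1,1}\le 2b_0-b_1\le h^{1,1}, \]
and together they give
\begin{equation}\label{upper}
 b_1\le h^{1,1}+p_g, \qquad b_0\le \tfrac12\,(h^{1,1}+p_g+1).
\end{equation}
The first bound is harder to approach when $h^{1,1}/p_g$ is small, because
blowing up a real point adds one to both $b_1$ and $h^{1,1}$. After work of
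Itenberg and of Haas \cite{haas}, the following result was obtained by
Brugall\'e.

\begin{theorem}[\cite{brugalle}]\label{brug}
Among the real double planes branched along smooth curves of degree $2r$, the
largest values of $b_0$ and $b_1$ are asymptotic to $\frac74r^2$ and
$\frac72r^2$.
\end{theorem}

These surfaces have $p_g\sim r^2/2$ and $h^{1,1}\sim 3r^2$. So \eqref{upper} is
sharp up to $o(p_g)$ when $h^{1,1}\sim 6p_g$, that is, when $c_1^2\sim c_2/2$.
Renaudineau \cite{renaudineau} found a family in $(\PP^1)^3$ with
asymptotically maximal $b_1$ and the same limiting Chern ratio. In both cases
$b_1/h^{1,1}$ tends to $7/6$, which is the largest value we know of in the
literature. Surfaces of degree $d$ in $\PP^3$ have $h^{1,1}\sim 4p_g$, that is,
$c_1^2\sim c_2$. For them the bounds \eqref{upper} are asymptotic to
$\frac56d^3$ and $\frac5{12}d^3$, while Bihan's construction \cite{bihan}
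combined with Theorem~\ref{brug} reaches $\frac34d^3$ and $\frac38d^3$.

We show that both bounds in \eqref{upper} are attained, up to an additive
constant, by simply connected surfaces with $c_1^2\sim c_2$. The ratio
$b_1/h^{1,1}$ then tends to $5/4$. As a consequence, the problem above is solved
up to an additive constant in the whole range $c_1^2\le c_2-36$
(Corollary~\ref{max}). The examples are bidouble covers of
$\PP^1\times\PP^1$, a class of complex surfaces studied by Catanese
\cite{catanese}. They are not surfaces in $\PP^3$.\\

The following notation is used below.

The integers $m\ge3$, $n\ge1$ and $k\ge1$ are odd.

$Q$ is the surface $\PP^1\times\PP^1$ with its usual real structure. We use an
affine coordinate $x$ on the first factor, and write the real points of the
second factor as $(\cos\theta:\sin\theta)$.

A polynomial $P\in\C[x]$ of degree $n$ is \emph{admissible} if the real
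polynomial $\im(P^m)$ has exactly $mn$ distinct real zeros. These zeros are then
simple, and $P$ has no real zero. A zero of $\im(P^m)$ is \emph{positive} or
\emph{negative} according to the sign of $P^m$ there. The number of positive
zeros is $\ell(P)$.

$B(p,h)$ is the maximum of $b_1$ over all simply connected real surfaces with
$p_g=p$ and $h^{1,1}=h$. By Noether's formula, such surfaces have
\begin{equation}\label{noether}
 c_1^2=10+10p-h, \qquad c_2=2+2p+h.
\end{equation}

All of our results are derived from one family of examples.

\begin{theorem}\label{main}
For all odd $m\ge3$, $n\ge1$ and $k\ge1$, there is a simply connected smooth
complex projective surface with
\[ p_g=\tfrac14(m-1)(2n+3k-5), \qquad c_1^2=2(2m-3)(n+k-3), \]
which has two real forms $X^+$ and $X^-$, both with real points, such that
\[ b_0(X^+)\ge \tfrac12(m+2)(n-1), \qquad b_1(X^-)\ge (m+2)(n-1). \]
Its canonical class is ample if $n+k>3$.
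\end{theorem}

We postpone the proof and begin with the consequences.

\begin{corollary}\label{sharp}
For every even $p\ge2$, there is a simply connected surface with ample
canonical class, $p_g=p$ and $h^{1,1}=4p+16$, which has one real form with
$b_1\ge 5p$ and another with $b_0\ge 5p/2$. These numbers are within $16$ and
$17/2$, respectively, of the bounds \eqref{upper}.
\end{corollary}
\begin{proof}
Take $m=3$, $k=1$ and $n=p+1$. Then $c_1^2=6p-6$, and \eqref{noether} gives
$h^{1,1}$.
\end{proof}

By \eqref{noether}, the hypothesis $h\ge4p+22$ of the next statement is the same
as $c_1^2\le c_2-36$.

\begin{corollary}\label{max}
If $p\ge2$ and $h\ge 4p+22$, then
\[ h+p-37\le B(p,h)\le h+p. \]
If $p$ is even, then $B(p,h)\ge h+p-16$ for all $h\ge4p+16$.
\end{corollary}
\begin{proof}
The upper bound is \eqref{upper}. Blowing up a real point preserves $p_g$ and
simple connectedness, and adds one to $b_1$ and to $h^{1,1}$. So it is enough to
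treat the smallest value of $h$. For even $p$ this is Corollary~\ref{sharp}. For
odd $p$ take $m=k=3$ and $n=p-2$. Then $p_g=p$ and $c_1^2=6p-12$, so
$h^{1,1}=4p+22$. Finally $b_1(X^-)\ge5p-15=h^{1,1}+p-37$.
\end{proof}

This range contains the Hodge numbers of all surfaces of general type in
$\PP^3$.

\begin{corollary}\label{hyp}
Let $S_d\subset\PP^3$ be a smooth complex surface of degree $d\ge5$. Among the
simply connected real surfaces with the Hodge numbers of $S_d$, the largest
values of $b_0$ and $b_1$ are
\[ \tfrac5{12}d^3+O(d^2) \qquad\text{and}\qquad \tfrac56d^3+O(d^2). \]
For odd $d$, the same holds among the real surfaces $X$ for which $X(\C)$ is
homeomorphic to $S_d$ as an oriented manifold.
\end{corollary}
\begin{proof}
The surface $S_d$ has $p_g=p=\binom{d-1}{3}$ and
$h^{1,1}=4p+2d^2-5d+4>4p+22$. The surface used in the previous proof has real
forms with $b_0\ge\frac52(p-3)$ and with $b_1\ge5(p-3)$. Blow up real points on
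each form until $h^{1,1}$ has the required value. This gives the lower bounds,
and \eqref{upper} gives the upper bounds.

Let $d$ be odd. The intersection form of $S_d$ is odd, and so is that of a
blown-up surface. These indefinite unimodular forms have the same rank and
signature, so they are isomorphic. By Freedman's theorem \cite{freedman}, closed
simply connected smooth $4$-manifolds with isomorphic intersection forms are
homeomorphic as oriented manifolds. Conversely, the oriented homeomorphism type
determines the Hodge numbers, so the upper bounds still apply.
\end{proof}

For larger $m$ we no longer reach \eqref{upper}, but Viro's inequality still
fails by a constant factor.

\begin{corollary}\label{slope}
For every $c<2$, there are a constant $\lambda>1$ and simply connected real
surfaces with ample canonical class and arbitrarily large $p_g$, such that
$c_1^2>c\,c_2$ and $b_1>\lambda h^{1,1}$.
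\end{corollary}
\begin{proof}
For $k=1$ we have $h^{1,1}=(m+1)(n+3)$ and $c_2=2mn+2m+6$. As $n\to\infty$, the
ratio $c_1^2/c_2$ tends to $2-3/m$, and the lower limit of $b_1(X^-)/h^{1,1}$ is
at least $(m+2)/(m+1)$. Choose $m$ with $2-3/m>c$.
\end{proof}

The proof of Theorem~\ref{main} rests on four lemmata. The first produces
admissible polynomials whose positive zeros outnumber the negative ones by
$2n-1$. It amounts to arranging the real points in $m$ fibers of the rational
function $\im P/\operatorname{Re}P$. Rational functions with prescribed real
fibers were used to construct real curves by Orevkov \cite{orevkov} and in
\cite{brugalle}. The case needed here has a direct proof.

\begin{lemma}\label{poly}
There is an admissible polynomial $P$ of degree $n$ with
\[ \ell(P)=\tfrac12\bigl((m+2)n-1\bigr). \]
\end{lemma}
\begin{proof}
The nonzero complex numbers with real $m$-th power form $2m$ rays, which bound
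$2m$ open sectors. The sign of the $m$-th power alternates from each ray to the
next. Since $m$ is odd, opposite rays have opposite signs.

For $n=1$ take $P=e^{-\pi i/(2m)}(x+i)$. Its argument runs through the interval
$(-\pi/(2m),\,\pi-\pi/(2m))$. So $P$ meets the $m$ rays with arguments
$0,\pi/m,\dots,(m-1)\pi/m$, of which $(m+1)/2$ are positive.

Suppose that $P$ has been found in degree $n$. It has $((m-2)n+1)/2\ge1$ negative
zeros. Let $c$ be one of them, and choose $a<c<b$ so that $[a,b]$ contains no
other zero of $\im(P^m)$. Put
\[ P_0=(x-a)(x-b)P, \qquad
   \widetilde P=(x-a+i\varepsilon_1)(x-b+i\varepsilon_2)P, \]
where $\varepsilon_1,\varepsilon_2$ are small nonzero real numbers. The $mn$
zeros of $\im(P^m)$ are simple zeros of $\im(P_0^m)$, so they persist for
$\widetilde P$. All of them keep their signs except $c$, which becomes positive.

Fix a small interval around $a$ on which $P$ stays in one open sector. At the
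two ends of this interval $P_0$ lies in opposite open sectors, and so does
$\widetilde P$. Along the interval, the argument of $x-a+i\varepsilon_1$ changes
by nearly $-\pi$ if $\varepsilon_1>0$, and by nearly $\pi$ if $\varepsilon_1<0$.
Thus $\widetilde P$ meets $m$ consecutive rays. The first of them is either of the
two rays bounding the initial sector, according to the sign of $\varepsilon_1$.
We choose this sign so that the first ray is positive. Then we have $m$ new
zeros, and $(m+1)/2$ of them are positive. We choose the sign of
$\varepsilon_2$ in the same way.

We have found $m(n+2)$ distinct real zeros of the nonzero polynomial
$\im(\widetilde P^m)$, and its degree allows no more. Hence $\widetilde P$ is
admissible of degree $n+2$, and $\ell(\widetilde P)=\ell(P)+1+(m+1)$. The lemma
follows by induction.
\end{proof}

Let $F,G,H$ be real forms on $Q$ of bidegrees $(n,1)$, $(k,m)$ and $(1,m)$. We
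call $(F,G,H)$ a \emph{good triple} if the three complex curves they define are
smooth, meet transversally, and have no point common to all three. Each of the
products $FG$, $FH$, $GH$ has even bidegree, and so has a well-defined sign at
each point of $Q(\R)$. Let
\[ \rho:X=X(F,G,H)\longrightarrow Q \]
be the normalization of $Q$ in the extension of its real function field
obtained by adjoining $\sqrt{FG}$ and $\sqrt{FH}$. It is a Galois cover with
group $(\Z/2)^2$, branched along the three curves.

\begin{lemma}\label{complex}
If $(F,G,H)$ is a good triple, then $X$ is a simply connected real surface with
the values of $p_g$ and $c_1^2$ stated in Theorem~\ref{main}. Its canonical class
is ample if $n+k>3$.
\end{lemma}
\begin{proof}
These facts are standard \cite{catanese}, and we include the argument. Near a
point where $H\ne0$, the cover is given in local trivializations by
\begin{equation}\label{local}
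 u^2=FH, \qquad v^2=GH.
\end{equation}
This is smooth by transversality. The same holds with $F,G,H$ permuted, so $X$
is smooth.

The branch curve $D=\{FGH=0\}$ has bidegree $(n+k+1,2m+1)$. We have
$2K_X=\rho^*(2K_Q+D)$, and $2K_Q+D$ has bidegree $(n+k-3,2m-3)$. As $\rho$ is
finite of degree $4$, this gives the value of $c_1^2$ and the ampleness.

Next, $\rho_*\mc O_X=\mc O_Q\oplus L_1^{-1}\oplus L_2^{-1}\oplus L_3^{-1}$,
where the $L_i$ have half the bidegrees of $FG$, $FH$ and $GH$. A line bundle
$L$ of bidegree $(r,s)$ with $r,s\ge1$ has $h^2(L^{-1})=(r-1)(s-1)$. Therefore
\[ p_g=\frac{n+k-2}{2}\cdot\frac{m-1}{2}+\frac{n-1}{2}\cdot\frac{m-1}{2}
   +\frac{k-1}{2}\,(m-1)=\frac{(m-1)(2n+3k-5)}{4}. \]

For the fundamental group we use a special case of Nori's theorem \cite{nori}:
on a simply connected smooth projective surface, the complement of a nodal curve
whose components are smooth and of positive self-intersection has abelian
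fundamental group. Thus the fundamental group $A$ of $U=Q(\C)\setminus D$ is
abelian, and it is generated by meridians $\mu_1,\mu_2,\mu_3$ of the three
curves. A general fiber $\{x\}\times\PP^1$ gives the relation
$\mu_1+m\mu_2+m\mu_3=0$, so $A/2A$ has order at most $4$. The connected cover
$\rho^{-1}(U)\to U$ has group $(\Z/2)^2$, so its fundamental group is $2A$. This
group surjects onto $\pi_1(X(\C))$. Its generators $2\mu_i$ are meridians of the
ramification curves, and are therefore trivial in $X(\C)$.
\end{proof}

For a good triple, put
\[ R=\{FG\ge0,\ FH\ge0,\ GH\ge0\}\subset Q(\R). \]
This is a compact surface with boundary and corners. Its corners are the real
points where two of the three curves meet. Near such a point, $R$ is exactly
one of the four quadrants.

\begin{lemma}\label{real}
The image of $X(\R)$ is $R$. If a connected component $R'$ of $R$ has $c$
corners, then its preimage in $X(\R)$ is a closed surface whose first Betti
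number is at least $c-2$.
\end{lemma}
\begin{proof}
By \eqref{local}, a point of $Q(\R)$ has four real preimages if it is interior
to $R$, two if it is a boundary point other than a corner, one if it is a corner,
and none otherwise. The boundary of $R'$ consists of $c$ corners, $c$ open arcs
and possibly some circles. By additivity of the Euler characteristic with compact
supports, the preimage $Y$ of $R'$ satisfies
\[ \chi(Y)=4\chi(R')-2c+c\le 4-c. \]
Here $\chi(R')\le1$, because $R'$ is a connected compact subsurface of a torus.
Since $Y$ is a nonempty closed surface, its first Betti number modulo $2$ is at
least $2-\chi(Y)\ge c-2$.
\end{proof}

It remains to choose the triple. For an admissible $P$ of degree $n$, let $F$ be
the real form of bidegree $(n,1)$ given by
\[ F(x,\theta)=\im\bigl(P(x)e^{-i\theta}\bigr). \]

\begin{lemma}\label{region}
There are forms $G,H$ such that $(F,G,H)$ is a good triple, and a number $M>0$,
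with the following properties. The set $R_M=R\cap\{|x|\le M\}$ contains $2mn$
corners of $R$. It has exactly $\ell(P)+(m+1)/2$ connected components, and at
most $m+1$ of them meet $\{x=\pm M\}$. One choice of $G,H,M$ serves for both $P$
and $-P$.
\end{lemma}
\begin{proof}
Write $P(x)=|P(x)|e^{i\varphi(x)}$ with $\varphi$ smooth on $\R$. For $s\in\Z$
put
\[ F_s(x)=F(x,s\pi/m)=|P(x)|\sin\bigl(\varphi(x)-s\pi/m\bigr). \]
This is a nonzero real polynomial of degree at most $n$, and $F_{s+m}=-F_s$.
Each of the $mn$ zeros of $\im(P^m)$ is a zero of exactly one of
$F_0,\dots,F_{m-1}$. Hence every $F_s$ has $n$ simple real zeros, and $F_s$ and
$F_{s+1}$ have no common zero on $\PP^1$. In particular the curve $F=0$ is the
graph of a morphism $\PP^1\to\PP^1$, so it is smooth.

Choose $M$ so that all these zeros lie in $(-M,M)$. For $0\le j<m$ let
\[ E_j=\{x\in[-M,M] : F_{2j}(x)\ge0 \text{ or } F_{2j+1}(x)\ge0\}. \]
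A point $x\in[-M,M]$ belongs to $E_j$ if and only if $\varphi(x)$ lies in the
arc
\[ J_j=\Bigl[\frac{2j\pi}{m},\ \frac{(2j+m+1)\pi}{m}\Bigr]
   \subset\R/2\pi\Z. \]
Since $m$ is odd, both ends of $J_j$ are multiples of $2\pi/m$. Each multiple of
$2\pi/m$ is the initial point of one of these arcs and the final point of one
other. Every remaining point of the circle lies in exactly $(m+1)/2$ arcs.

Now $\varphi(x)$ is a multiple of $2\pi/m$ precisely at the positive zeros, and
$\varphi'\ne0$ there because the zeros are simple. As $x$ increases through a
positive zero, $\varphi$ therefore enters exactly one of the arcs, whichever way
it is moving. Counting left endpoints, we find that the sets $E_j$ have
$\ell(P)+(m+1)/2$ connected components in total. Of these, $(m+1)/2$ contain
$-M$ and $(m+1)/2$ contain $M$.

Let $\delta>0$ be small. The functions $\sin(m\theta-\delta)$ and
$\sin(m\theta+\delta)$ are real forms of degree $m$ in
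$(\cos\theta,\sin\theta)$. After homogenizing in $x$, we regard them as forms of
bidegrees $(k,m)$ and $(1,m)$. By Bertini's theorem, the pairs $(G,H)$ which make
a good triple with $F$ are the real points of a nonempty Zariski open set. So we
can choose such a pair as close to these two forms as we wish.

All three forms change sign under $\theta\mapsto\theta+\pi$. We may therefore
represent a point with $GH\ge0$ by the value of $\theta$ at which $G\ge0$ and
$H\ge0$. Over $[-M,M]$, these points form $m$ disjoint bands
\[ \theta_{2j}(x)\le\theta\le\theta_{2j+1}(x), \qquad 0\le j<m, \]
each bounded by one branch of $G=0$ and one branch of $H=0$. The set $R_M$ is
the part of these bands where $F\ge0$.

By choosing first $\delta$ and then $G,H$, we can make each function $\theta_s$
arbitrarily $C^1$-close to the constant $s\pi/m$ on $[-M,M]$. Then
$\widetilde F_s(x)=F(x,\theta_s(x))$ is $C^1$-close to $F_s$. Consequently
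$\widetilde F_s$ has $n$ simple zeros in $(-M,M)$, and the pair
$(\widetilde F_{2j},\widetilde F_{2j+1})$ runs through the same sequence of
signs as $(F_{2j},F_{2j+1})$. These conditions do not change when $P$ is replaced
by $-P$. The zeros of the $2m$ functions $\widetilde F_s$ give $2mn$ corners.

For fixed $x$, the function $F$ is linear in $(\cos\theta,\sin\theta)$, and each
band is an arc of length less than $\pi$. So the part of the $j$-th band over
$x$ where $F\ge0$ is connected, and it is nonempty if and only if
$\widetilde F_{2j}(x)\ge0$ or $\widetilde F_{2j+1}(x)\ge0$. A continuous surjection
of compact spaces with connected fibers induces a bijection of connected
components. Hence the components of $R_M$ in the $j$-th band correspond to those
of $E_j$, and those meeting $\{x=\pm M\}$ correspond to those containing $\pm M$.
\end{proof}

We can now put the lemmata together.

\begin{proof}[Proof of Theorem~\ref{main}]
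Take $P$ from Lemma~\ref{poly}, and $F,G,H,M$ from Lemma~\ref{region}. Put
\[ X^+=X(F,G,H), \qquad X^-=X(-F,G,H). \]
These surfaces are isomorphic over $\C$, and Lemma~\ref{complex} gives all the
assertions about the complex surface. Both have real points, namely those lying
over the corners.

Consider $X^+$. A component of $R_M$ which does not meet $\{x=\pm M\}$ is a
component of $R$. By Lemmas~\ref{real} and~\ref{region},
\[ b_0(X^+)\ge \ell(P)+\frac{m+1}{2}-(m+1)=\frac{(m+2)(n-1)}{2}. \]

The surface $X^-$ is attached to the polynomial $-P$. Since $m$ is odd,
\[ \ell(-P)=mn-\ell(P)=\tfrac12\bigl((m-2)n+1\bigr). \]
For this surface, at most $\ell(-P)+(m+1)/2$ components of $R$ meet $R_M$, and
together they have at least $2mn$ corners. Summing the estimate of
Lemma~\ref{real} over these components, we obtain
\[ b_1(X^-)\ge 2mn-2\ell(-P)-(m+1)=(m+2)(n-1). \qedhere \]
\end{proof}

Two questions are not settled here. We do not know whether $B(p,h)$ stays close
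to $h+p$ when the ratio $c_1^2/c_2$ is bounded below by a constant greater than
$1$. Nor do we improve the known constructions of surfaces in $\PP^3$ itself.
Corollary~\ref{hyp} does show that the constants $5/12$ and $5/6$ for such
surfaces cannot be lowered by an argument which uses only simple connectedness
and the Hodge numbers or, in odd degree, only the oriented homeomorphism type of
the complex surface.

\end{document}
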